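\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Finite Hurwitz matrices and zero-free sectors]
{Totally nonnegative finite Hurwitz matrices and zero-free sectors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2017, M.\,Adm, J.\,Garloff, and M.\,Tyaglov found a sharp necessary condition and a sharp sufficient condition, in terms of zero-free sectors, for the finite Hurwitz matrix of a real polynomial to be totally nonnegative. We give a short self-contained proof of both results, including their sharpness. It uses the Cauchy--Binet formula, the Vandermonde determinant, and the continuity of zeros, and needs neither \textit{R}-functions nor the theory of P\'olya frequency sequences.
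\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this note is the relation between the zeros of a real polynomial
\begin{equation}\label{poly}
p(z)=a_0z^n+a_1z^{n-1}+\dots+a_n,\qquad a_0,a_n>0,
\end{equation}
and the signs of the minors of its \emph{finite Hurwitz matrix}
\[
\mathcal{H}_n(p)=(a_{2j-i})_{i,j=1}^n=
\begin{pmatrix}
a_1&a_3&a_5&\dots&0\\
a_0&a_2&a_4&\dots&0\\
0&a_1&a_3&\dots&0\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
0&0&0&\dots&a_n
\end{pmatrix}.
\]
Here and below, coefficients with an index out of range are zero. A matrix is \emph{totally nonnegative} if it has no negative minor. A polynomial is \emph{stable} if it has no zeros with $\Re z\geqslant0$, and \emph{quasi-stable} if it has no zeros with $\Re z>0$.

B.\,A.\,Asner, Jr.~\cite{Asner} showed in 1970 that quasi-stability of $p$ implies total nonnegativity of $\mathcal{H}_n(p)$, but not conversely. Other proofs, valid for the infinite Hurwitz matrix, were given by J.\,H.\,B.\,Kemperman~\cite{Kemperman} and, for stable polynomials, by O.\,Holtz~\cite{Holtz}. For the infinite matrix the converse does hold~\cite[Theorem~3.44]{HT}. In 2017, M.\,Adm, J.\,Garloff, and M.\,Tyaglov~\cite{AGT} determined how far the zeros can enter the right half-plane in the finite case.

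Their proof goes through a characterization~\cite[Lemma~5.6]{AGT}: the matrix $\mathcal{H}_n(p)$ is totally nonnegative exactly when $p(z)=q(z)g(z^2)$, where $q$ is stable and the coefficients of $g$ form a P\'olya frequency sequence of order $(n+\deg q)/2$. This rests on the stability criteria derived from the theory of \textit{R}-functions in~\cite{HT}, on a rank formula, on a determinantal test from~\cite{Ando}, and on a criterion of I.\,J.\,Schoenberg. The sectors and their sharpness are then taken from two further theorems of Schoenberg~\cite{Schoenberg1,Schoenberg2}.

We show that the characterization can be bypassed. For the necessary condition, $p$ need not be factorized at all. A short induction shows that each zero $\lambda$ in the right half-plane puts a geometric progression with ratio $\lambda^2$ into the kernel of $\mathcal{H}_n(p)$, and one application of the Cauchy--Binet formula bounds $|\arg\lambda|$ from below. The same bound shows that the sufficient condition is sharp. In turn, a single bidiagonal identity for finite band matrices serves both for the sufficient condition and for the sharpness of the necessary one. The whole proof consists of four short lemmas, which are proved in full.

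These lemmas owe much to earlier work. For Toeplitz matrices, Lemma~\ref{lem:kernel} is Schoenberg's sector theorem~\cite{Schoenberg2}. Its general form is dual to a lemma of S.\,N.\,Karp~\cite[Section~2]{Karp}, and the sign-change argument behind it goes back to Gantmacher and Krein~\cite[Ch.~V]{GK}. The polynomials in Lemma~\ref{lem:band} and their positivity property are due to Schoenberg~\cite{Schoenberg1,Schoenberg2}; K.\,Rietsch~\cite[Proposition~9.3]{Rietsch} factorized the corresponding triangular Toeplitz matrices into elementary ones. Reading Routh's algorithm as an elimination in the Hurwitz matrix is classical~\cite[Ch.~XV]{Gantmacher}, and an induction related to that of Lemma~\ref{lem:reflection} is used for infinite matrices in~\cite[Theorem~3.44]{HT}. Lemma~\ref{lem:factor} combines the continuity argument of G.\,Meinsma~\cite{Meinsma} with factorizations from~\cite{Holtz} and~\cite{HT,AGT}. The extremal polynomials and the choice of rows in the proof of Theorem~\ref{thm:nec.m} follow~\cite{AGT}.

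The two theorems are formulated in Section~\ref{sec:main}. Section~\ref{sec:aux} contains two lemmas on general and on banded matrices, and Section~\ref{sec:routh} contains two lemmas on Hurwitz matrices. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} ends the note with a question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Arguments of complex numbers are taken in $(-\pi,\pi]$. We begin with the necessary condition.

\begin{theorem}[{\cite[Theorem~2.1]{AGT}}]\label{thm:nec}
Suppose that $n\geqslant2$ and that $\mathcal{H}_n(p)$ is totally nonnegative. Then the polynomial~\eqref{poly} does not vanish in the sector
\begin{equation}\label{sector.nec}
|\arg z|<\frac{\pi}{2}\cdot\frac{\lceil n/2\rceil}{n-1}=
\begin{cases}
\dfrac{\pi}{4}\cdot\dfrac{n+1}{n-1},& n\text{ odd},\\[3mm]
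\dfrac{\pi}{4}\cdot\dfrac{n}{n-1},& n\text{ even}.
\end{cases}
\end{equation}
For no $n$ can this sector be enlarged.
\end{theorem}

In particular, such a polynomial has no zeros with $|\arg z|\leqslant\pi/4$.

We say that $p$ has the \emph{reflection property} if, whenever $\lambda$ is a zero of $p$ with $\Re\lambda>0$, the number $-\lambda$ is a zero of at least the same multiplicity.

\begin{theorem}[{\cite[Theorem~2.3]{AGT}}]\label{thm:suf}
Suppose that $n\geqslant4$, and that the polynomial~\eqref{poly} has the reflection property and does not vanish in the sector
\begin{equation}\label{sector.suf}
|\arg z|<\frac{\pi}{2}\cdot\frac{n-2}{n-1}.
\end{equation}
Then $\mathcal{H}_n(p)$ is totally nonnegative. For no $n$ can this sector be replaced by a narrower one.

For $1\leqslant n\leqslant3$, total nonnegativity of $\mathcal{H}_n(p)$ is equivalent to quasi-stability of $p$.
\end{theorem}

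\begin{remark}
Multiplicities are not mentioned in the statement in~\cite{AGT}, but the proof there counts them, and they must be counted. Indeed, for small $\varepsilon>0$ the zero set of $(z^2-\varepsilon z+1)^2(z^2+\varepsilon z+1)$ is symmetric about the origin and avoids~\eqref{sector.suf}, whereas $a_1=-\varepsilon<0$. No generality is lost: by Lemma~\ref{lem:reflection}, the reflection property as defined here is necessary for total nonnegativity.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary facts: geometric progressions and band matrices}\label{sec:aux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the Cauchy--Binet formula, products of totally nonnegative matrices are totally nonnegative. A bidiagonal matrix with nonnegative entries is totally nonnegative, because each of its minors is a product of entries. We write $v(u)=(u^{n-1},\dots,u,1)^{T}$.

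\begin{lemma}\label{lem:kernel}
Let $A$ be a real $k\times n$ matrix of rank $k\geqslant1$ whose minors of order $k$ are nonnegative. If $Av(u)=0$ for a complex number $u\neq0$, then $(n-1)|\arg u|\geqslant k\pi$.
\end{lemma}

\begin{proof}
Assume the contrary. Then, for a small $t_1\in(0,\pi)$, all the numbers $t_j=t_1+(j-1)|\arg u|$, $1\leqslant j\leqslant n$, lie in $(0,k\pi)$. The nonzero vector $x$ with the entries $x_j=|u|^{n-j}\sin t_j$ is a linear combination of the real and imaginary parts of $v(u)$, so $Ax=0$.

On $(0,k\pi)$, the function $\sin t$ has the same zeros and the same sign as $f(t)=\prod_{l=1}^{k-1}(l\pi-t)$. Hence $x_j=w_jf(t_j)$ with some $w_j>0$. Since $f(t_j)$ is a polynomial in $j$ of degree less than $k$, the vector $x$ belongs to the column space of the $n\times k$ matrix $V=(w_j\,j^{\,l-1})_{j,l}$. Thus $AV$ is singular. But the minors of order $k$ of $V$ are positive by Vandermonde's formula, so the Cauchy--Binet formula gives $\det AV>0$, a contradiction.
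\end{proof}

For $g(u)=g_0u^d+\dots+g_d$, let $T_k(g)$ be the $k\times(k+d)$ band matrix with the entry $g_{j-l}$ in row $l$ and column $j$. The rule for multiplying polynomials reads
\begin{equation}\label{T.product}
T_k(gh)=T_k(g)\,T_{k+d}(h).
\end{equation}
Given $\rho>0$ and $\theta\geqslant0$, consider the real polynomials
\[
G_d(u)=\prod_{j=1}^{d}\left(u+\rho e^{\ii(d+1-2j)\theta}\right).
\]
Thus $G_0=1$, $G_1(u)=u+\rho$, and $G_2(u)=(u+\rho e^{\ii\theta})(u+\rho e^{-\ii\theta})$.

\begin{lemma}\label{lem:band}
If $(k+d-1)\theta\leqslant\pi$, then $T_k(G_d)$ is totally nonnegative.
\end{lemma}

\begin{proof}
We use induction on $d$; the matrix $T_k(G_0)$ is the identity. Let $d\geqslant1$. By continuity, we may assume that $(k+d-1)\theta<\pi$, and choose numbers $t_j=t_1+(j-1)\theta$, $1\leqslant j\leqslant k+d$, in $(0,\pi)$. Denote the coefficient of $u^{d-s}$ in $G_d$ by $\gamma_{d,s}$. The definition of $G_d$ gives $e^{\ii d\theta}G_d(e^{-\ii\theta}u)=(u+\rho e^{\ii d\theta})G_{d-1}(u)$, that is,
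\[
e^{\ii s\theta}\gamma_{d,s}=\gamma_{d-1,s}+\rho e^{\ii d\theta}\gamma_{d-1,s-1}.
\]
Put $s=j-l$, multiply by $e^{\ii t_l}$, and take imaginary parts:
\[
\gamma_{d,j-l}\,\sin t_j=\gamma_{d-1,j-l}\,\sin t_l+\gamma_{d-1,j-l-1}\,\rho\sin t_{l+d},
\qquad 1\leqslant l\leqslant k,\quad 1\leqslant j\leqslant k+d.
\]
This says that $T_k(G_d)\operatorname{diag}(\sin t_j)=B\,T_{k+1}(G_{d-1})$, where $B$ is bidiagonal with nonnegative entries. The right-hand side is totally nonnegative by induction, and all $\sin t_j$ are positive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Routh's step and total nonnegativity of Hurwitz matrices}\label{sec:routh}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $r_i(p)$ be the $i$th row of the doubly infinite matrix $H(p)=(a_{2j-i})_{i,j\in\mathbb{Z}}$. Let $\Delta_j(p)$ be the leading principal minor of order $j$ of $\mathcal{H}_n(p)$, with $\Delta_0(p)=1$. More generally, a \emph{top minor} is a minor formed with the rows $1,\dots,j$ and any $j$ columns. We split $p=P+Q$, where
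\[
P(z)=a_0z^n+a_2z^{n-2}+\cdots,\qquad Q(z)=a_1z^{n-1}+a_3z^{n-3}+\cdots,
\]
so that $(-1)^np(-z)=P(z)-Q(z)$. The $i$th entry of the vector $\mathcal{H}_n(p)\,v(z^2)$ is
\begin{equation}\label{Hv}
\sum_{j=1}^n a_{2j-i}z^{2n-2j}=
\begin{cases}
z^{n-i}Q(z),& i\text{ odd},\\
z^{n-i}P(z),& i\text{ even}.
\end{cases}
\end{equation}

If $a_1>0$, \emph{Routh's step} replaces $p$ by
\[
\widetilde p=Q+(P-czQ),\qquad c=a_0/a_1>0.
\]
This polynomial has degree $n-1$, leading coefficient $a_1$, and constant term $a_n$. Its coefficients are $\widetilde a_{s-1}=a_s$ for odd $s$ and $\widetilde a_{s-1}=a_s-ca_{s+1}$ for even $s$. Therefore
\begin{equation}\label{rows}
r_i(p)=r_{i+1}(\widetilde p\,)\quad(i\text{ odd}),\qquad
r_i(p)=c\,r_i(\widetilde p\,)+r_{i+1}(\widetilde p\,)\quad(i\text{ even}).
\end{equation}
So, if we subtract from each even row of $\mathcal{H}_n(p)$ the preceding row multiplied by $c$, we obtain
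\begin{equation}\label{block}
\begin{pmatrix}
a_1&*\\
0&\mathcal{H}_{n-1}(\widetilde p\,)
\end{pmatrix}.
\end{equation}
These operations do not change the top minors. In particular, $\Delta_j(p)=a_1\Delta_{j-1}(\widetilde p\,)$ for $1\leqslant j\leqslant n$.

\begin{lemma}\label{lem:reflection}
If the top minors of $\mathcal{H}_n(p)$ are nonnegative, then $|p(-z)|\leqslant|p(z)|$ for $\Re z\geqslant0$. In particular, $p$ has the reflection property.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $D_p(z)=|p(z)|^2-|p(-z)|^2=4\Re\bigl(P(z)\overline{Q(z)}\bigr)$ is nonnegative for $\Re z\geqslant0$.

Let $a_1=0$, which includes the case $n=0$. For odd $s$ with $3\leqslant s\leqslant n$, both $a_s$ and $a_1a_{s-1}-a_0a_s=-a_0a_s$ are top minors, so $a_s=0$. Hence $Q=0$ and $D_p=0$.

Let $a_1>0$. By~\eqref{block}, the top minors of $\mathcal{H}_{n-1}(\widetilde p\,)$ are nonnegative, and the induction hypothesis yields
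\[
D_p(z)=D_{\widetilde p}(z)+4c\,|Q(z)|^2\Re z\geqslant0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:factor}
Let $p(z)=q(z)g(z^2)$, where $q$ is a real stable polynomial of degree $m\geqslant0$ and $g$ is real and monic. Put $k=(n+m)/2=n-\deg g$. Then
\[
\mathcal{H}_n(p)=A\,T_k(g)
\]
with a totally nonnegative $n\times k$ matrix $A$. Moreover, $\Delta_j(p)>0$ for $j\leqslant m$, and $\Delta_j(p)=0$ for $j>m$.
\end{lemma}

\begin{proof}
Write $q(z)=b_0z^m+\dots+b_m$, where $b_0=a_0>0$. We first prove by induction on $m$ that $H(q)$ is totally nonnegative and $\Delta_0(q),\dots,\Delta_m(q)>0$. For $m=0$, the matrix $H(q)/b_0$ is a submatrix of the identity.

Let $m\geqslant1$, and let $P$, $Q$, $c$ refer to $q$; here $b_1>0$, because the sum of the zeros of $q$ is negative. Consider $q_t=Q+(P-tzQ)$, $0\leqslant t\leqslant c$. On the imaginary axis, one of the two summands is real and the other is purely imaginary. A zero of $q_t$ on this axis would thus be a common zero of $P$ and $Q$, hence a zero of $q$, which is impossible. For $t<c$ the degree of $q_t$ is $m$, so $q_t$ is stable by the continuity of zeros. The zeros of $\widetilde q=q_c$ are limits of zeros of these polynomials and avoid the axis, so $\widetilde q$ is stable too. By~\eqref{rows}, every finite block of consecutive rows and columns of $H(q)$ is the product of a nonnegative bidiagonal matrix and a block of $H(\widetilde q\,)$. Together with $\Delta_j(q)=b_1\Delta_{j-1}(\widetilde q\,)$, this completes the induction.

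Now $a_{2j-i}=\sum_l b_{2l-i}\,g_{j-l}$, and for $1\leqslant i\leqslant n$ only the terms with $1\leqslant l\leqslant k$ can be nonzero. This is the required factorization, with the submatrix $A=(b_{2l-i})$ of $H(q)$. Since $g$ is monic, the same formula gives $\Delta_j(p)=\det(b_{2l-i})_{i,l=1}^{j}$. This determinant is $\Delta_j(q)$ for $j\leqslant m$, and its last column vanishes for $j>m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{thm:nec} and~\ref{thm:suf}}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm:nec} is the case $m=0$ of the next statement, which also contains~\cite[Theorem~5.9]{AGT}.

\begin{theorem}\label{thm:nec.m}
Let $0\leqslant m\leqslant n-2$ and $k=\lceil(n+m)/2\rceil$. If $\mathcal{H}_n(p)$ is totally nonnegative and $\Delta_m(p)\neq0$, then the polynomial~\eqref{poly} does not vanish in the sector
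\begin{equation}\label{sector.m}
|\arg z|<\frac{\pi}{2}\cdot\frac{k}{n-1}.
\end{equation}
For all $n$ and $m$, some polynomial satisfying these hypotheses has a zero on the boundary of this sector.
\end{theorem}

\begin{proof}
The first $m$ rows of $\mathcal{H}_n(p)$ are linearly independent. Add to them the rows $i>m$ with $i\equiv n\pmod 2$. Such a row has the entry $a_n\neq0$ in the column $(n+i)/2$, where all the preceding rows have zeros. We therefore get $k$ linearly independent rows.

Suppose that $p$ has a zero $\lambda$ in~\eqref{sector.m}. Since $k\leqslant n-1$, we have $\Re\lambda>0$, so $p(-\lambda)=0$ by Lemma~\ref{lem:reflection}. Hence $P(\lambda)=Q(\lambda)=0$, and $\mathcal{H}_n(p)\,v(\lambda^2)=0$ by~\eqref{Hv}. Lemma~\ref{lem:kernel}, applied to our $k$ rows, gives $2(n-1)|\arg\lambda|\geqslant k\pi$, a contradiction.

For the last assertion, take $d=n-k$, $\rho=1$, $\theta=\pi/(n-1)$, and
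\[
p(z)=(z+1)^{n-2d}\,G_d(z^2).
\]
Here $a_0=a_n=1$ and $n-2d\geqslant m$. By Lemmas~\ref{lem:factor} and~\ref{lem:band}, the matrix $\mathcal{H}_n(p)$ is totally nonnegative and $\Delta_m(p)>0$. The polynomial $G_d$ vanishes at $-e^{-\ii(d-1)\theta}=e^{\ii k\theta}$, so $p(e^{\ii k\theta/2})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Pair each zero $\lambda$ of $p$ in the open right half-plane, counted with multiplicity, with a zero $-\lambda$, and pair the conjugate zeros on the imaginary axis (recall that $p(0)\neq0$). Splitting off the factors $z^2-\lambda^2$, we obtain $p(z)=q(z)g(z^2)$ as in Lemma~\ref{lem:factor}. Since $p$ does not vanish in~\eqref{sector.suf}, every zero $u=\lambda^2$ of $g$ satisfies $|\arg u|\geqslant\pi-\pi/(n-1)$. So $g$ is a product of polynomials of the types $G_1$ and $G_2$, each with its own $\rho$ and $\theta\leqslant\pi/(n-1)$. By~\eqref{T.product}, $T_k(g)$ is the product of their band matrices, and none of these has more than $n$ columns. They are totally nonnegative by Lemma~\ref{lem:band}, and hence so is $\mathcal{H}_n(p)=A\,T_k(g)$.

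To see that the sector cannot be narrowed, take\footnote{In the corresponding example in Section~2 of the arXiv version of~\cite{AGT}, the angle $\pi/(2(n-1))$ should read $\pi/(n-1)$.}
\[
p(z)=(z+1)^{n-4}(z^4+2z^2\cos\theta+1),\qquad \frac{\pi}{n-1}<\theta<\pi.
\]
This polynomial has the reflection property. Its zeros in the right half-plane have the arguments $\pm(\pi-\theta)/2$, so they lie in~\eqref{sector.suf} and approach its boundary as $\theta\to\pi/(n-1)$. By Lemma~\ref{lem:factor}, $\Delta_{n-4}(p)>0$, and for $m=n-4$ the sectors~\eqref{sector.m} and~\eqref{sector.suf} coincide. By Theorem~\ref{thm:nec.m}, $\mathcal{H}_n(p)$ is not totally nonnegative.

Finally, let $n\leqslant3$. If $p$ is quasi-stable, the first paragraph applies with factors of the type $G_1$ only. Conversely, for $n=2,3$ the sector~\eqref{sector.nec} is the open right half-plane, and for $n=1$ the polynomial~\eqref{poly} is always stable.
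\end{proof}

\begin{remark}
Although Theorem~\ref{thm:suf} does not need it, its refinement~\cite[Theorem~5.10]{AGT} follows as well: for $p$, $m$, and $k$ as in Lemma~\ref{lem:factor}, it is enough that $p$ have no zeros with $|\arg z|<\frac{\pi}{2}\cdot\frac{k}{k+1}$. Indeed, the factors $G_2$ of $g$ then have $\theta\leqslant\pi/(k+1)$. If the rows of a square submatrix of $T_N(G_2)$ have a gap, the supports of the rows above and below the gap share at most one column, so the submatrix is block triangular. Hence every nonzero minor of $T_N(G_2)$ of order at most $k$ is a product of minors of $T_k(G_2)$, which are nonnegative by Lemma~\ref{lem:band}. By~\eqref{T.product} and the Cauchy--Binet formula, $T_k(g)$ and $\mathcal{H}_n(p)$ are totally nonnegative.

This sector cannot be narrowed when $d=\deg g\geqslant2$. If $\pi/(k+1)<\theta<\pi$, then $T_k(G_2)$ has a negative minor of order $k$ by Lemma~\ref{lem:kernel}. So does $T_k(g)$ for $g(u)=(u+\varepsilon)^{d-2}G_2(u)$ with small $\varepsilon>0$. As $\Delta_m(p)\neq0$, the matrix $\mathcal{H}_n(p)$ has $k$ independent rows, so $A$ has a positive minor of order $k$. The product of these two minors is a negative minor of $\mathcal{H}_n(p)$.
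\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both constants of Adm, Garloff, and Tyaglov come from one inequality. If $\mathcal{H}_n(p)$ is totally nonnegative, then Lemmas~\ref{lem:reflection} and~\ref{lem:kernel} give
\[
|\arg\lambda|\geqslant\frac{\pi}{2}\cdot\frac{\operatorname{rank}\mathcal{H}_n(p)}{n-1}
\]
for every zero $\lambda$ of $p$ with $\Re\lambda>0$. The least possible rank, $\lceil n/2\rceil$, yields the sector~\eqref{sector.nec}. The greatest rank compatible with the two kernel vectors $v(\lambda^2)$ and $v(\overline{\lambda}{}^{\,2})$, namely $n-2$, yields the sector~\eqref{sector.suf}.

Lemma~\ref{lem:kernel} makes no use of the Hurwitz structure. One may therefore ask whether it leads to sharp sectors for finite sections of the generalized Hurwitz matrices $(a_{Mj-i})$, $M\geqslant3$, whose infinite versions are studied in~\cite{HKK}. This would require a substitute for Lemma~\ref{lem:reflection}.

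\begin{thebibliography}{99}

\bibitem{AGT}
M.\,Adm, J.\,Garloff, and M.\,Tyaglov, \emph{Total nonnegativity of finite Hurwitz matrices and root location of polynomials}, J. Math. Anal. Appl. \textbf{467} (2018), 148--170. Statements are numbered as in arXiv:1711.04651 (November 2017).

\bibitem{Ando}
T.\,Ando, \emph{Totally positive matrices}, Linear Algebra Appl. \textbf{90} (1987), 165--219.

\bibitem{Asner}
B.\,A.\,Asner, Jr., \emph{On the total nonnegativity of the Hurwitz matrix}, SIAM J. Appl. Math. \textbf{18} (1970), 407--414.

\bibitem{Gantmacher}
F.\,R.\,Gantmacher, \emph{The Theory of Matrices}, Vol.~II, Chelsea, New York, 1959.

\bibitem{GK}
F.\,R.\,Gantmacher and M.\,G.\,Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea, Providence, RI, 2002.

\bibitem{Holtz}
O.\,Holtz, \emph{Hermite--Biehler, Routh--Hurwitz, and total positivity}, Linear Algebra Appl. \textbf{372} (2003), 105--110.

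\bibitem{HKK}
O.\,Holtz, S.\,Khrushchev, and O.\,Kushel, \emph{Generalized Hurwitz matrices, generalized Euclidean algorithm, and forbidden sectors of the complex plane}, Comput. Methods Funct. Theory \textbf{16} (2016), 395--431.

\bibitem{HT}
O.\,Holtz and M.\,Tyaglov, \emph{Structured matrices, continued fractions, and root localization of polynomials}, SIAM Rev. \textbf{54} (2012), 421--509.

\bibitem{Karp}
S.\,N.\,Karp, \emph{Moment curves and cyclic symmetry for positive Grassmannians}, Bull. Lond. Math. Soc. \textbf{51} (2019), 900--916.

\bibitem{Kemperman}
J.\,H.\,B.\,Kemperman, \emph{A Hurwitz matrix is totally positive}, SIAM J. Math. Anal. \textbf{13} (1982), 331--341.

\bibitem{Meinsma}
G.\,Meinsma, \emph{Elementary proof of the Routh--Hurwitz test}, Systems Control Lett. \textbf{25} (1995), 237--242.

\bibitem{Rietsch}
K.\,Rietsch, \emph{Quantum cohomology rings of Grassmannians and total positivity}, Duke Math. J. \textbf{110} (2001), 523--553.

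\bibitem{Schoenberg1}
I.\,J.\,Schoenberg, \emph{A note on multiply positive sequences and the Descartes rule of signs}, Rend. Circ. Mat. Palermo (2) \textbf{4} (1955), 123--131.

\bibitem{Schoenberg2}
I.\,J.\,Schoenberg, \emph{On the zeros of the generating functions of multiply positive sequences and functions}, Ann. of Math. (2) \textbf{62} (1955), 447--471.

\end{thebibliography}

\end{document}
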